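\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theoremintro}{Theorem}
\newtheorem{propintro}{Proposition}
\newtheorem{corollaryintro}{Corollary}
\newtheorem*{theorem*}{Theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bcal}{\mathcal B}
\newcommand{\ccal}{\mathcal C}
\newcommand{\dcal}{\mathcal D}
\newcommand{\ecal}{\mathcal E}
\newcommand{\gcal}{\mathcal G}
\newcommand{\lcal}{\mathcal L}
\newcommand{\pcal}{\mathcal P}
\newcommand{\rcal}{\mathcal R}
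\newcommand{\wcal}{\mathcal W}

\title{Parabolic implosion along attracting characteristic directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Lavaurs theorem for germs of $\C^d$ tangent to the identity at order 2, along any non-degenerate characteristic direction whose directors have positive real part. No invariant curve, formal or analytic, is assumed. For a larger class of perturbations, we show that limits of high iterates are triangular polynomial automorphisms in Fatou coordinates. In dimension 2, the convergence theorem of Astorg, L\'opez-Hernanz and Raissy, proved for a director $\alpha$ with $\re\alpha>2$, holds for $\re\alpha>1$ and fails for every $\alpha$ with $0<\re\alpha\le1$. As an application, the Julia set $J_1$ is discontinuous at every endomorphism of $\PP^d$ with such a fixed point.
\end{abstract}

\maketitle

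\section{Introduction}

When a parabolic fixed point is perturbed, orbits which used to converge to it may pass between the new fixed points and come out on the repelling side. Parabolic implosion describes the limits of these long passages. In one variable, the basic result can be stated as follows.

\begin{theorem*}[Lavaurs \cite{La}; see also \cite{Do,Sh}]
Let $f(z)=z+z^2+O(z^3)$, and let $f_n\to f$ satisfy $f_n(0)=0$ and $f_n'(0)=e^{2i\eps_n}$, with $n-\pi/\eps_n\to\sigma$. Then $f_n^n\to(\phi^o)^{-1}(\phi^\iota+\sigma)$ on the parabolic basin, where $\phi^\iota,\phi^o$ are suitably normalized Fatou coordinates of $f$.
\end{theorem*}

In two variables, semi-parabolic points were treated by Bedford, Smillie and Ueda \cite{BSU}. Non-autonomous and renormalized versions appear in \cite{ABDPR,AB,BT}. For maps tangent to the identity, Bianchi \cite{Bi} obtained subsequential limits for families with three invariant lines. Astorg, L\'opez-Hernanz and Raissy \cite{ALR} then proved convergence on the whole basin. They assume that the director has real part greater than 2, and that there is a formal invariant curve which the perturbation preserves to high order. We show here that the theorem above holds in every dimension without these assumptions, and we find the exact range in which the statement of \cite{ALR} is true.

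\medskip

Let $d\ge2$ and let $f=\id+P+O(\|z\|^3)$ be holomorphic near $0\in\C^d$, with $P$ homogeneous of degree 2. A non-degenerate characteristic direction is spanned by a vector $v\ne0$ with $P(v)=v$. Its \emph{directors} $\alpha_2,\dots,\alpha_d$ are the eigenvalues of $DP_v-\id$ on $\C^d/\C v$. Our only assumption on $f$ is:
\begin{enumerate}
\item[$(H_1)$] $P(v)=v\neq0$, and $\re\alpha_i>0$ for all $i$.
\end{enumerate}
This is Hakim's condition for the existence of an open basin tangent to $v$ \cite{Ha}. There is no such basin if some $\re\alpha_i$ is negative \cite[Corollary 8.11]{AR}.

Fix a small ball $U$ about $0$ such that $f$ is injective near $\overline U$. A \emph{perturbation} of $f$ is a sequence of holomorphic maps $f_n\to f$, uniformly near $\overline U$. For large $n$, the map $f_n$ is injective on $U$. All orbits are required to stay in $U$. Put
$$\bcal^\iota=\{z\in U: kf^k(z)\to-v\},\qquad \bcal^o=\{z\in U: kf^{-k}(z)\to v\}.$$
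The set $\bcal^\iota$ consists of the points converging to $0$ tangentially to $v$. Indeed, along such an orbit $z_k=x_k(v+o(1))$, with $x_k$ a linear coordinate, we have $-1/x_{k+1}=-1/x_k+1+o(1)$.

Give the coordinates of $\C^d$ the weights $\omega_1=1$ and $\omega_i=\re\alpha_i$. The weight of a polynomial is the largest weight $m\cdot\omega$ of its monomials. Let $\pcal$ be the space of polynomial maps whose $i$-th component has weight at most $\omega_i$ for every $i$. Let $\gcal$ be the group of automorphisms in $\pcal$ which commute with the translation by $e_1=(1,0,\dots,0)$. Writing $(X,Y)\in\C\times\C^{d-1}$, they have the form $(X+S_1(Y),S_2(Y),\dots,S_d(Y))$. For $d=2$, with director $\alpha$,
$$\gcal=\{(X,Y)\mapsto(X+S_1(Y),\lambda Y+\tau):\ \lambda\ne0,\ \deg S_1\le1/\re\alpha\}.$$

An incoming \emph{Fatou coordinate} is an injective holomorphic map $\Phi^\iota:\bcal^\iota\to\C^d$ with $\Phi^\iota\circ f=\Phi^\iota+e_1$. Letting $k\to\infty$ through the powers of 2, we call it
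\begin{itemize}
\item \emph{tame} if, for some $c>0$, we have $|\Phi_i^\iota|\le k^{\omega_i+o(1)}$ on $\{\|kz+v\|<c\}$ for all $i$;
\item \emph{normalized} if $\det D\Phi^\iota(z_k)\sim k^{\tr DP_v}$ whenever $kz_k\to-v$.
\end{itemize}
Outgoing Fatou coordinates $\Phi^o$ on $\bcal^o$ satisfy $\Phi^o\circ f^{-1}=\Phi^o-e_1$, and the same definitions apply with $v$ in place of $-v$. Fatou coordinates were first constructed by Hakim \cite{Ha}; we need the following more precise statement.

\begin{propintro}\label{prop:fatou}
Under $(H_1)$, the sets $\bcal^\iota,\bcal^o$ are open and non-empty, and they carry normalized tame Fatou coordinates. Tame Fatou coordinates are unique up to post-composition with elements of $\gcal$. For every compact $K\subset\C^d$ and all large $k$, we have $K+ke_1\subset\Phi^\iota(\bcal^\iota)$ and $K-ke_1\subset\Phi^o(\bcal^o)$.
\end{propintro}

Set $\Psi^o=(\Phi^o)^{-1}$. Given $S\in\gcal$, we write $f_n^n\to\lcal_S$ if, for every compact $K\subset\bcal^\iota$ and every large enough integer $N$, the maps $f_n^{n-N}$ are defined on $K$ for large $n$ and
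$$f_n^{n-N}\to\Psi^o(S\circ\Phi^\iota-Ne_1)\quad\text{uniformly on }K.$$
The size of $U$ does not matter, because a compact subset of a larger basin enters $\bcal^\iota$ after finitely many steps. For globally defined maps, $\Psi^o$ extends to $\C^d$, and $f_n^n$ converges on the whole basin to the Lavaurs map $\lcal_S=\Psi^o\circ S\circ\Phi^\iota$.

\begin{theoremintro}[Lavaurs theorem in any dimension]\label{th:scalar}
Let $f$ satisfy $(H_1)$. There are tame Fatou coordinates $\Phi^\iota,\Phi^o$ with the following property. For every $\sigma\in\C$ and every perturbation $(f_n)$ with
$$f_n(0)=0,\qquad Df_n(0)=e^{2i\eps_n}\id,\qquad n-\pi/\eps_n\to\sigma,$$
we have $f_n^n\to\lcal_S$, where $S(X,Y)=(X+\sigma,Y)$.
\end{theoremintro}

This applies to the holomorphic family $f_\eps=e^{2i\eps}f$. No rate is required for the convergence of the nonlinear terms of $f_n$.

The proof rests on a description of the limits for more general perturbations. We assume:
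\begin{enumerate}
\item[$(H_2)$] The maps $\zeta\mapsto n^2(f_n(\zeta/n)-\zeta/n)$ converge locally uniformly to a vector field $H=P+L+c$, with $L$ linear and $c$ constant. Moreover $H$ has a \emph{gate}: a trajectory $\gamma:(0,1)\to\C^d$ with $t\gamma(t)\to-v$ as $t\to0$ and $(1-t)\gamma(t)\to v$ as $t\to1$.
\end{enumerate}
For the families of \cite{Bi,ALR} the gate is $-\pi\cot(\pi t)v$. In general it need not lie on a line.

\begin{theoremintro}[Form of the limits]\label{th:gate}
Assume $(H_1)$ and $(H_2)$. Suppose that there are an integer $N_0$, a non-empty open set $O\subset\bcal^\iota$ and a compact set $K'\subset\bcal^o$ with $f_n^{n-N_0}(O)\subset K'$ for large $n$. Then every subsequence has a further subsequence along which $f_n^n\to\lcal_S$ for some $S\in\gcal$. If the tame Fatou coordinates are normalized, then
$$\det DS=e^I,\qquad I:=\lim_{t\to0}\int_t^{1-t}\dv H(\gamma(s))\,ds.$$
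\end{theoremintro}

When $d=2$ and $\re\alpha>1$, a single orbit is enough, and all of $\gcal$ occurs.

\begin{theoremintro}[Dimension 2]\label{th:dim2}
Assume $(H_1)$ with $d=2$ and $\re\alpha>1$, and fix normalized tame Fatou coordinates.
\begin{enumerate}
\item If $(H_2)$ holds, $z_n\to z\in\bcal^\iota$ and $f_n^{n-N_0}(z_n)\to z'\in\bcal^o$, then $f_n^n\to\lcal_S$. Here $S(X,Y)=(X+\sigma,e^IY+\tau)$ is determined by $S(\Phi^\iota(z))=\Phi^o(z')+N_0e_1$.
\item For every $S(X,Y)=(X+\sigma,\lambda Y+\tau)$ with $\lambda\neq0$, there is a perturbation with $f_n-f$ affine and $f_n^n\to\lcal_S$.
\end{enumerate}
\end{theoremintro}

Our last theorem concerns the families of \cite{ALR}, whose director is $\alpha=\eta-1$. We write $O_k$ for terms of order at least $k$ in $(x,y,\eps)$, and $(x_k,y_k)=g_0^k(z)$.

\begin{theoremintro}[Coordinate version]\label{th:coord}
Let $\nu\in\{1,2\}$, $m=\lfloor\re\eta\rfloor$, and let
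$$g_\eps(x,y)=\big(x+(x^2+\eps^2)a_\eps(x)+yb_\eps(x,y),\ y+yc_\eps(x,y)+d_\eps(x)\big)$$
be holomorphic in $(x,y,\eps)$, with
$$a_\eps=1+ax+p\eps+O_2,\quad b_\eps=O_\nu,\quad c_\eps=\eta x+q\eps+cy+O_2,\quad d_\eps=O_{m+2}.$$
\begin{enumerate}
\item If $\re\eta>3-\nu$, then
\begin{align*}
\Phi^\iota(z)&=\lim_{k\to\infty}\big(-1/x_k+(1-a)\log(-x_k)-k,\ y_k/(-x_k)^\eta\big),\\
\Phi^o(z)&=\lim_{k\to\infty}\big(-1/x_{-k}+(1-a)\log x_{-k}+k,\ y_{-k}/x_{-k}^\eta\big)
\end{align*}
are tame Fatou coordinates of $g_0$. If $n-\pi/\eps_n\to\sigma$, then $g_{\eps_n}^n\to\lcal_S$ with $S(X,Y)=(X+\sigma+\pi p,e^{\pi q}Y)$.
\item For $\nu=1$ the bound is optimal. Let $1<\re\eta\le2$, $\eps_n=\pi/n$ and
$$g_\eps(x,y)=(x+x^2+\eps^2+b\eps y,\ y+\eta xy+y^2),\qquad b\in\C.$$
At a point $(x_0,0)\in\bcal^\iota$, and for fixed large $N$, the $y$-derivative of the first component of $g_{\eps_n}^{n-N}$ has modulus $\asymp|b|\,n^{2-\re\eta}$.
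\end{enumerate}
\end{theoremintro}

In (2), if $\re\eta<2$ and $b\ne0$, no subsequence converges near $(x_0,0)$. If $\re\eta=2$, the values $b=0$ and $b\neq0$ cannot give the same limit, although $g_0,\sigma,p,q$ do not depend on $b$. So the conclusion of (1) fails, whichever Fatou coordinates are used.

Let us compare with earlier work. The main result of \cite{ALR}, their Theorem 3, is the case $\nu=1$, $\re\eta>3$ of (1), with a slightly stronger condition on $d_\eps$. (There $p$ is removed by a change of parameter; this shifts the phase by $\pi p$.) The families of \cite{Bi} have $\re\eta>1$ and preserve the lines $x=\pm i\eps$, so they fall under $\nu=2$. Thus (1) contains both convergence results. Theorems \ref{th:scalar}--\ref{th:dim2} need no invariant curve, and the translations $\tau$ do not appear in \cite{Bi,ALR}. We do not determine which elements of $\gcal$ occur when $\re\alpha\le1$ or $d\ge3$, and we do not treat perturbations without a gate.

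\medskip

For an endomorphism $f$ of $\PP^d$, let $J_\ell(f)$ be the support of the $\ell$-th power of its Green current. If $f$ satisfies $(H_1)$ at the origin of an affine chart, then $f_\eps=e^{2i\eps}f$, computed in this chart, is an endomorphism of the same degree.

\begin{corollaryintro}\label{cor}
Let $f$ be an endomorphism of $\PP^d$ of degree at least $2$ satisfying $(H_1)$. Then $\eps\mapsto J_1(f_\eps)$ is discontinuous at $0$. More precisely, every $z\in\bcal^\iota$ lies in $\liminf J_1(f_{\eps_n})$ for some sequence $\eps_n\to0$. If $\Psi^o(\C^d)$ meets $J_\ell(f)$, then $\eps\mapsto J_\ell(f_\eps)$ is discontinuous at $0$.
\end{corollaryintro}

The corresponding corollaries of \cite{ALR} require $d=2$, $\re\alpha>2$, a formal invariant curve, and degree greater than $\re\alpha+1$.

\subsection*{Outline of the paper}
After rescaling, the passage from time $2^j$ to time $2^{j+1}$ along an incoming orbit is a contraction. We put this sequence of contractions in normal form. Such non-stationary normal forms, and the polynomial nature of the changes of coordinates between them, are known from \cite{GK,BDM,KS}; Section \ref{sec:nf} proves the version we need. Section \ref{sec:fatou} derives Proposition \ref{prop:fatou}. Section \ref{sec:control} proves Theorems \ref{th:gate} and \ref{th:dim2}(1), and Section \ref{sec:scalar} proves Theorem \ref{th:scalar}. Section \ref{sec:two} proves Theorems \ref{th:dim2}(2) and \ref{th:coord}, and Section \ref{sec:cor} proves the corollary.

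\section{Normal forms for sequences of contractions}\label{sec:nf}

Set $A=DP_v-\id$. Then $Av=v$, and the eigenvalues of $A$ are $\alpha_1=1,\alpha_2,\dots,\alpha_d$. Choose linear coordinates in which $v=e_1$, the matrix $A$ is triangular with diagonal $(\alpha_i)$, and $A_{il}=0$ unless $\omega_i=\omega_l$. By rescaling, the off-diagonal entries can be made as small as we wish. We use the maximum norm, write $\Delta_r$ for the polydisc of radius $r$, and put
$$\Lambda=2^{-A},\qquad\delta_s(\xi)=(s^{\omega_i}\xi_i)_i\quad(s>0).$$

Call $m\cdot\omega-\omega_i$ the \emph{excess} of the monomial $\xi^me_i$. The excesses form a discrete set, and $\pcal$ is spanned by the finitely many monomials of excess $\le0$. The space $\pcal$ is closed under composition. Its elements are block triangular, with diagonal blocks that are linear. Hence they have constant Jacobian, and those with non-zero Jacobian have an inverse in $\pcal$. We call a map \emph{homogeneous} if all its monomials have excess $0$; equivalently, it commutes with the $\delta_s$. The map $\Lambda$ is homogeneous.

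Let $\wcal$ be the Banach space of series $u=\sum c_{m,i}\xi^me_i$ with norm $\|u\|=\max_i\sum_m|c_{m,i}|$. Split it as $\wcal_-\oplus\wcal_0\oplus\wcal_+$ according to the sign of the excess. If $\|G\|,\|G'\|\le s<1$, then
\begin{equation}\label{eq:comp}
\|u\circ G\|\le\|u\|,\qquad\|u\circ G-u\circ G'\|\le C_s\|u\|\,\|G-G'\|.
\end{equation}

\begin{lem}\label{lem:nf}
There are $\kappa,C>0$ and $\theta\in(1/2,1)$ with the following property. To each sequence $(G_j)_{j\in\Z}$ with $\|G_j-\Lambda\|\le\kappa$ one can associate maps $\phi_j\in\id+(\wcal_-\oplus\wcal_+)$ and $\Pi_j\in\wcal_0$ such that
$$\phi_{j+1}\circ G_j=\Pi_j\circ\phi_j.$$
Constant sequences give constant solutions, and $G_j\equiv\Lambda$ gives $(\id,\Lambda)$. For any two sequences,
\begin{equation}\label{eq:local}
\|\phi_i-\phi_i'\|+\|\Pi_i-\Pi_i'\|\le C\sup_j\theta^{|i-j|}\|G_j-G_j'\|.
\end{equation}
\end{lem}

\begin{proof}
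The operator $\ccal u=\Lambda^{-1}u\circ\Lambda$ preserves the splitting. Given $\epsilon>0$, if the off-diagonal entries of $A$ are small, its norm on $\wcal_+$ is at most $\sup2^{\omega_i-m\cdot\omega}(1+\epsilon)^{|m|+1}$, over the monomials of positive excess. This is less than 1 for small $\epsilon$. Likewise $\ccal^{-1}$ has norm less than 1 on $\wcal_-$. Choose $\theta\in(1/2,1)$ larger than these two norms and than $\|\Lambda\|$.

Write $G_j=\Lambda+g_j$, $\phi_j=\id+u_j$ and $\Pi_j=\Lambda+r_j$. The equation becomes
$$u_j-\ccal u_{j+1}+\Lambda^{-1}r_j=E_j,$$
$$\Lambda E_j:=g_j+\big(u_{j+1}\circ G_j-u_{j+1}\circ\Lambda\big)-\big(r_j\circ(\id+u_j)-r_j\big).$$
In terms of the components $E_j^-,E_j^0,E_j^+$, its bounded solutions are those of
$$r_j=\Lambda E_j^0,\qquad u_j=\sum_{l\ge0}\ccal^lE^+_{j+l}-\sum_{l\ge1}\ccal^{-l}E^-_{j-l}.$$
The right-hand sides define a bounded linear operator of $(E_j)$. This holds for the supremum norm, and for the norms $\sup_j\theta^{|i-j|}\|E_j\|$ uniformly in $i$. Suppose $\|u_j\|,\|r_j\|\le C\kappa$. By \eqref{eq:comp}, $E_j$ is then $O(\kappa)$-Lipschitz in $(u_j,u_{j+1},r_j)$ and $O(1)$-Lipschitz in $g_j$. For small $\kappa$, the contraction principle gives a unique small solution, and the weighted norms give \eqref{eq:local}. Uniqueness gives the assertion on constant sequences.
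\end{proof}

We decrease $\kappa$ so that the following also hold:
\begin{itemize}
\item $G_j$ is a $\theta$-contraction of $\Delta_{1/2}$ into itself;
\item $\Pi_j$ is an automorphism with $\|\Pi_j\|\le\theta$;
\item $\phi_j$ is uniformly bi-Lipschitz on $\Delta_{1/2}$, with $\Delta_{1/4}\subset\phi_j(\Delta_{1/2})\subset\Delta_1$.
\end{itemize}

\begin{lem}\label{lem:growth}
Let $\Pi$ be homogeneous with $D\Pi(0)=\Lambda$. Let $\Pi_j$, $j_0\le j<J$, be maps as above, possibly depending on $J$, with $\|\Pi_j-\Pi\|\le C(\theta^j+\theta^{J-j})+o(1)$ as $J\to\infty$. Then
$$\Pi_{J-1}\circ\dots\circ\Pi_{j_0}=\delta_{2^{-J}}\circ B,$$
where $B$ and $B^{-1}$ are homogeneous, with coefficients bounded by $2^{o(J)}$.
\end{lem}

\begin{proof}
Composition with $\delta_2\circ\Pi$ acts on the finite-dimensional space of polynomials of weight at most $\max\omega_i$. This action is triangular for the ordinary degree. Its eigenvalues are products of eigenvalues of $\delta_2\Lambda$, so they have modulus 1. For each $\epsilon>0$, there is thus a norm for which the operator and its inverse have norm less than $1+\epsilon$. The same is true of $\delta_2\circ\Pi_j$, except for a bounded number of indices $j$. As $\epsilon$ is arbitrary, the lemma follows.
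\end{proof}

\section{Fatou coordinates}\label{sec:fatou}

We use repeatedly the error bound for Euler's method. If $g=\id+\frac1k(H+O(\epsilon))$ near a compact family of trajectories of $H$ of bounded duration, and $\epsilon+1/k$ is small, then $g^l=\exp(\frac lkH)+O(\epsilon+1/k)$ along them.

For $t>0$ and a small $\rho>0$, define
$$\chi_t(\xi)=\frac{-v+\rho\xi}{t},\qquad F_s=\chi_s^{-1}\circ\exp((s-1)P)\circ\chi_1\quad(1\le s\le2).$$
The curve $-v/t$ is a trajectory of $P$, with variational equation $\xi'=-(A+\id)\xi/t$. Hence $F_s(0)=0$ and $DF_s(0)=s^{-A}$. Fix $\rho$ so small that $F_s$ is defined on $\Delta_3$ and $G:=F_2$ satisfies $\|G-\Lambda\|\le\kappa/2$. Since $kf(\zeta/k)=\zeta+\frac1k(P(\zeta)+O(1/k))$, we have
\begin{equation}\label{eq:euler}
\chi_l^{-1}\circ f^{l-k}\circ\chi_k=F_{l/k}+O(1/k)\quad\text{on }\Delta_2,\quad k\le l\le2k.
\end{equation}
Fix a large $j_0$. Put $G_j=\chi_{2^{j+1}}^{-1}\circ f^{2^j}\circ\chi_{2^j}$ for $j\ge j_0$, and $G_j=G$ for $j<j_0$. Then $\|G_j-G\|\le C2^{-j}$, and Lemma \ref{lem:nf} applies.

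Let $\beta=-\log_2\theta$. The contraction property and \eqref{eq:euler} give, for $k=2^j$, $j\ge j_0$ and $\xi\in\Delta_{1/2}$,
\begin{equation}\label{eq:orbit}
\|\chi_l^{-1}\circ f^{l-k}\circ\chi_k(\xi)\|\le C(\|\xi\|+1/k)(k/l)^\beta,\qquad l\ge k.
\end{equation}
Thus $\chi_k(\Delta_{1/2})\subset\bcal^\iota$, the set $\bcal^\iota$ is open, and $lf^l\to-v$ locally uniformly on it.

By \eqref{eq:local}, $(\phi_j,\Pi_j)=(\phi_\infty,\Pi_\infty)+O(\theta^j)$, where $\phi_\infty\circ G=\Pi_\infty\circ\phi_\infty$. The point $\phi_\infty(0)\in\Delta_1$ is fixed by $\Pi_\infty$, so it is $0$. Comparing diagonal blocks in $D\phi_\infty(0)\Lambda=D\Pi_\infty(0)D\phi_\infty(0)$ gives $D\Pi_\infty(0)=\Lambda$. Then $D\phi_\infty(0)$ commutes with $\Lambda$, so it is block diagonal, and equals $\id$. By Lemma \ref{lem:growth},
$$h_j:=\Pi_{j-1}\circ\dots\circ\Pi_{j_0}=\delta_{2^{-j}}\circ B_j,$$
where the coefficients of $B_j^{\pm1}$ are at most $2^{o(j)}$.

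\begin{lem}\label{lem:liouville}
Let $c>0$. An entire function bounded by $2^{j(s+o(1))}$ on $h_j^{-1}(\Delta_c)$ is a polynomial of weight at most $s$. It is zero if $s<0$.
\end{lem}

\begin{proof}
For $\epsilon>0$ and large $j$, the set $h_j^{-1}(\Delta_c)$ contains $\delta_{2^{j(1-\epsilon)}}(\Delta_1)$. Apply Cauchy's estimates.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fatou}]
Call a \emph{tail} an orbit $(z_k)_{k\gg0}$ with $kz_k\to-v$. Two tails are identified if they agree for large $k$. The point
$$\Phi_0((z_k))=h_j^{-1}\circ\phi_j\circ\chi_{2^j}^{-1}(z_{2^j})$$
does not depend on $j\ge j_0$, as long as $z_{2^j}\in\chi_{2^j}(\Delta_{1/2})$. The map $\Phi_0$ is a bijection from the set of tails onto $\C^d$. Its inverse is given by $z_{2^j}=\chi_{2^j}\circ\phi_j^{-1}\circ h_j(Z)$, for any $j$ with $h_j(Z)\in\Delta_{1/4}$. We also write $\Phi_0(z)=\Phi_0((f^k(z))_k)$ for $z\in\bcal^\iota$. This is an injective holomorphic map.

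The shift $(z_k)\mapsto(z_{k+1})$ induces a map $T$ of $\C^d$. For large $j$, it equals $h_j^{-1}\circ\hat f_j\circ h_j$ on $h_j^{-1}(\Delta_{1/8})$, where
$$\hat f_j=\phi_j\circ\chi_{2^j}^{-1}\circ f\circ\chi_{2^j}\circ\phi_j^{-1}=\id+O(2^{-j}),\qquad 2^j\hat f_j(0)\to v/\rho.$$
Since $h_j^{-1}=\delta_{2^j}\circ B_j^{-1}$, the $i$-th component of $T-\id$ is at most $2^{j(\omega_i-1+o(1))}$ on this set. By Lemma \ref{lem:liouville}, it is a polynomial of weight at most $\omega_i-1$. So the components of $T-\id$ of weight less than 1 vanish, and those of weight 1 are constant. These constants are not all zero, since $h_j(T(0))=\hat f_j(0)$ has non-zero first coordinate. After a homogeneous linear change of coordinates, which we absorb in the map $\Theta$ below, we have $\xi_1\circ T=\xi_1+1$.

The operator $\partial u=u\circ T-u$ lowers weights by at least 1. Define $T^s$, for $s\in\C$, by $\xi_i\circ T^s=\sum_l\binom sl\partial^l\xi_i$. The identity $T^{s+s'}=T^s\circ T^{s'}$ is polynomial and holds on $\N^2$, so it always holds. Therefore $\Theta(X,Y)=T^X(0,Y)$ is a bijection belonging to $\pcal$, and $\Theta(Z+e_1)=T(\Theta(Z))$. Thus $\Phi^\iota=\Theta^{-1}\circ\Phi_0$ is a Fatou coordinate, and
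\begin{equation}\label{eq:Phi}
\Phi^\iota=\Theta^{-1}\circ h_j^{-1}\circ\phi_j\circ\chi_{2^j}^{-1}+2^je_1\quad\text{on }\chi_{2^j}(\Delta_{1/2}).
\end{equation}
This formula shows that $\Phi^\iota$ is tame. It also shows that its image contains $K+ke_1$ whenever $h_j(\Theta(K))\subset\Delta_{1/4}$ and $k\ge2^j$.

The sequence $2^{j\tr A}\det Dh_j$ has a non-zero limit, because $\Pi_j\to\Pi_\infty$ exponentially fast. Also $D\phi_j(\xi)\to\id$ as $j\to\infty$ and $\xi\to0$. By \eqref{eq:Phi}, $\Phi^\iota$ becomes normalized after multiplying its last component by a constant.

Now let $\Phi$ be any holomorphic solution of $\Phi\circ f=\Phi+e_1$ with the growth of a tame coordinate. Put $S(Z)=\Phi(z_k)-ke_1$ for large $k$, where $(z_k)=\Phi_0^{-1}(\Theta(Z))$. Then $S$ is entire and $\Phi=S\circ\Phi^\iota$. Lemma \ref{lem:liouville}, applied to $S\circ\Theta^{-1}$, shows that
\begin{equation}\label{eq:unique}
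S\in\pcal,\qquad S(Z+e_1)=S(Z)+e_1.
\end{equation}
If $\Phi$ is injective, then $S\in\gcal$.

Finally, $\check f(z)=-f^{-1}(-z)$ has the same quadratic part as $f$. We mark with a check the objects constructed from $\check f$, and take $\Phi^o(z)=-\check\Phi^\iota(-z)$.
\end{proof}

\section{Controlling the orbit}\label{sec:control}

It suffices to prove Theorems \ref{th:gate} and \ref{th:dim2}(1) for the normalized coordinates just constructed.

\subsection{Approaching the gate}
In this subsection we only assume that the limit $H$ in $(H_2)$ exists. The maps $\check f_n(z)=-f_n^{-1}(-z)$ then have the limit field $\check H(\zeta)=H(-\zeta)$.

Let $P_n$ be the quadratic part of $f_n$. For large $k\le n$ and bounded $\zeta$, both $kf_n(\zeta/k)$ and $k\check f_n(\zeta/k)$ have the form $\zeta+\frac1k\big(P_n(\zeta)+O(1/k+k/n)\big)$. Define $F_{n,s}$ like $F_s$, with $P_n$ in place of $P$. When $1/k+k/n$ is small,
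\begin{equation}\label{eq:eulern}
\chi_l^{-1}\circ f_n^{l-k}\circ\chi_k=F_{n,l/k}+O(1/k+k/n),\qquad k\le l\le2k.
\end{equation}
The same holds for $\check f_n$, with the same $F_{n,s}$.

Fix a small $t_0>0$, and put $J=\lfloor\log_2(t_0n)\rfloor$ and $s_n=2^J/n\in(t_0/2,t_0]$. Define $G_{n,j}=\chi_{2^{j+1}}^{-1}\circ f_n^{2^j}\circ\chi_{2^j}$ for $j_0\le j<J$, and $G_{n,j}=G$ otherwise. For large $n$, Lemma \ref{lem:nf} gives maps $\phi_{n,j}$ and $\Pi_{n,j}$. Set $h_{n,j}=\Pi_{n,j-1}\circ\dots\circ\Pi_{n,j_0}$. By \eqref{eq:local}, we have $\phi_{n,j}\to\phi_j$ and $h_{n,j}\to h_j$ for each fixed $j$. By \eqref{eq:local}, \eqref{eq:eulern} and Lemma \ref{lem:growth},
$$h_{n,J}=\delta_{2^{-J}}\circ B^{(n)},\qquad\check h_{n,J}=\delta_{2^{-J}}\circ\check B^{(n)},$$
where $B^{(n)}$, $\check B^{(n)}$ and their inverses have coefficients at most $n^{o(1)}$.

\begin{lem}\label{lem:sep}
If $t_0$ is small, locally uniformly in $(L,c)$, then $H=P+L+c$ has a unique trajectory $\gamma_H$ on $(0,t_0]$ with $t\gamma_H(t)\to-v$ as $t\to0$. It depends holomorphically on $(L,c)$, and $\gamma_H(t)\in\chi_t(\Delta_{1/4})$ for $t\le t_0$.

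Fix $j\ge j_0$ and let $\xi_n\in\Delta_{1/2}$. If $k_n/n\to t>0$ and $\gamma_H$ extends to $(0,t]$, then $nf_n^{k_n-2^j}(\chi_{2^j}(\xi_n))\to\gamma_H(t)$.
\end{lem}

\begin{proof}
By homogeneity of $P$, we have $G_t^H:=\chi_{2t}^{-1}\circ\exp(tH)\circ\chi_t=G+O(t)$. So these maps are $\theta$-contractions of $\Delta_{1/2}$ for $t\le t_0$. The nested sets $G^H_{t/2}\circ\dots\circ G^H_{t/2^i}(\Delta_{1/2})$ shrink to a point $\xi(t)=O(t)$, which is holomorphic in $(L,c)$. The trajectory through $\chi_{t_0}(\xi(t_0))$ at time $t_0$ has the required asymptotics along the times $2^{-i}t_0$, hence as $t\to0$. Any trajectory with these asymptotics equals $\chi_t(\xi(t))$. This proves the first part.

For each fixed $i\ge1$, Euler's method gives $G_{n,J-i}-G^H_{2^{-i}s_n}\to0$. Since all the maps are contractions, $G_{n,J-i-1}\circ\dots\circ G_{n,j}(\xi_n)-\xi(2^{-i}s_n)\to0$ for each fixed $i\ge0$. Euler's method, started at time $2^{-i}s_n<t$, completes the proof.
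\end{proof}

\subsection{Through the gate}
Now assume $(H_2)$, so that $\gamma_H=\gamma$ and $\gamma_{\check H}(t)=-\gamma(1-t)$. Whenever they are defined, put
$$\xi_{n,j}(z)=\chi_{2^j}^{-1}\big(f_n^{2^j}(z)\big),\qquad\check\xi_{n,j}(z)=\chi_{2^j}^{-1}\big(-f_n^{n-2^j}(z)\big).$$
Consider the map
$$M_n=\check\phi_{n,J}\circ\chi_{2^J}^{-1}\circ\big(-f_n^{n-2^{J+1}}\big)\circ\chi_{2^J}\circ\phi_{n,J}^{-1}.$$
The point $\phi_{n,J}^{-1}(0)$ is the image of $\phi_{n,j_0}^{-1}(0)$ under $G_{n,J-1}\circ\dots\circ G_{n,j_0}$. Hence $n\chi_{2^J}(\phi_{n,J}^{-1}(0))-\gamma(s_n)\to0$. The flow of $H$ takes $\gamma(s_n)$ to $\gamma(1-s_n)\in-\chi_{s_n}(\Delta_{1/4})$. By Euler's method, there is $r>0$ such that, for large $n$, the map $M_n$ is defined on $\Delta_r$, with the argument of $\check\phi_{n,J}$ in $\Delta_{1/2}$. In particular $M_n(\Delta_r)\subset\Delta_1$.

Since $h_{n,J}\to0$, the \emph{transit map}
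$$\rcal_n=\check h_{n,J}^{-1}\circ M_n\circ h_{n,J}$$
is defined on any given compact subset of $\C^d$ for large $n$.

Let $K\subset\bcal^\iota$ be compact. For a large fixed $j$, put $\Phi_n=h_{n,j}^{-1}\circ\phi_{n,j}\circ\xi_{n,j}$ on $K$. Increasing $j$ up to $J$ does not change this map, and $\Phi_n\to\Phi_0$ uniformly on $K$. By construction, for large $n$,
\begin{equation}\label{eq:transit}
\check\phi_{n,j}\circ\check\xi_{n,j}(z)=\check h_{n,j}\circ\rcal_n\circ\Phi_n(z)
\end{equation}
holds for $j=J$ and $z\in K$. It also holds for a smaller $j\ge j_0$ in each of the following cases.
\begin{enumerate}
\item[(A)] The point $\check\xi_{n,j}(z)$ is defined and lies in $\Delta_{1/2}$. Indeed, by injectivity of $f_n$, we then have $\check\xi_{n,l+1}(z)=\check G_{n,l}(\check\xi_{n,l}(z))$ for $j\le l<J$.
\item[(B)] The right-hand side lies in $\Delta_{1/4}$. Indeed, let $\xi\in\Delta_{1/2}$ be its preimage under $\check\phi_{n,j}$. The points $\check G_{n,J-1}\circ\dots\circ\check G_{n,j}(\xi)$ and $\check\xi_{n,J}(z)$ have the same image under $\check\phi_{n,J}$, so they coincide. Thus the orbit of $z$ continues until time $n-2^j$, and $\check\xi_{n,j}(z)=\xi$.
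\end{enumerate}

Let $M_n^{\le}$ be the sum of the terms of excess $\le0$ in the Taylor series of $M_n$. Define elements of $\pcal$ by
$$Q_n=\delta_{2^J}\circ M_n^{\le}\circ\delta_{2^{-J}}\circ B^{(n)},\qquad S_n=(\check B^{(n)})^{-1}\circ Q_n.$$

\begin{lem}\label{lem:poly}
There is $\beta_0>0$ such that $\check B^{(n)}\circ\rcal_n=Q_n+O(n^{-\beta_0})$ on compact sets. If the coefficients of $Q_n$ are at most $n^{o(1)}$, then $\rcal_n=S_n+O(n^{-\beta_0/2})$ on compact sets.
\end{lem}

\begin{proof}
Let $2\beta_0$ be the smallest positive excess. The map $B^{(n)}$ sends a given compact set into $\delta_s(\Delta_r)$, with $s=n^{o(1)}$. By Cauchy's estimates, the $i$-th component of $M_n-M_n^{\le}$ is $O((s2^{-J})^{\omega_i+2\beta_0})$ on $\delta_{s2^{-J}}(\Delta_r)$. Multiplying by $2^{J\omega_i}$ gives the first claim. The second follows because $(\check B^{(n)})^{-1}$ is $n^{o(1)}$-Lipschitz on balls of radius $n^{o(1)}$.
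\end{proof}

\begin{lem}\label{lem:jac}
Suppose that $z_n$ stays in a compact subset of $\bcal^\iota$, and $f_n^{n-N_0}(z_n)$ in a compact subset of $\bcal^o$. Then the limit $I$ exists, and
$$\lim_{N\to\infty}\limsup_{n\to\infty}\big|\det Df_n^{n-2N}(f_n^N(z_n))-e^I\big|=0.$$
\end{lem}

\begin{proof}
From some fixed index $j$ on, $\xi_{n,j}(z_n)$ and $\check\xi_{n,j}(z_n)$ are orbits in $\Delta_{1/2}$ of the contractions $G_{n,j}$ and $\check G_{n,j}$. By \eqref{eq:eulern}, these contractions differ by $O(2^{-j}+2^j/n)$. So the two orbits differ by $O(\theta^j+2^j/n)$. Write $z_{n,k}=f_n^k(z_n)$. Using \eqref{eq:eulern} again, we get for $N\le k\le t_0n/2$
$$z_{n,k},\ z_{n,n-k}=O(1/k),\qquad z_{n,k}+z_{n,n-k}=O(k^{-1-\beta}+1/n).$$
Now $\log\det Df_n(z)=\dv P_n(z)+O(1/n+\|z\|^2)$, and $\dv P_n$ is linear. Pair the index $k$ with $n-k$ in the sum $\sum_k\log\det Df_n(z_{n,k})$. The indices with $N\le\min(k,n-k)\le tn$ then contribute $O(N^{-\beta}+t)$. By Lemma \ref{lem:sep}, the contribution of those with $\min(k,n-k)>tn$ tends to $\int_t^{1-t}\dv H(\gamma(s))\,ds$. Taking $N=\lfloor t'n\rfloor$ with $t'<t$ shows that these integrals satisfy Cauchy's criterion as $t\to0$. Both claims follow.
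\end{proof}

\subsection{Conclusion}

\begin{lem}\label{lem:concl}
If $\rcal_n\to\rcal\in\pcal$ locally uniformly along a subsequence, then $f_n^n\to\lcal_S$ along it, with $S\in\gcal$ and $\det DS=e^I$.
\end{lem}

\begin{proof}
Put $S=-\check\Theta^{-1}\circ\rcal\circ\Theta\in\pcal$, and let $K\subset\bcal^\iota$ be compact. For large $j$, we have $\check h_j(\rcal(\Phi_0(K)))\subset\Delta_{1/8}$. By (B), and by \eqref{eq:Phi} for $\check f$,
$$f_n^{n-2^j}\to-\chi_{2^j}\circ\check\phi_j^{-1}\circ\check h_j\circ\rcal\circ\Phi_0=\Psi^o(S\circ\Phi^\iota-2^je_1)\quad\text{on }K.$$
Applying $f_n^{-1}$ gives the required convergence for every $N\ge2^j$. Passing to the limit in $f_n^{n-N}\circ f_n=f_n^{n-N+1}$ shows that $S$ commutes with the translation by $e_1$.

For $z\in\bcal^\iota$ and large $N$, the Jacobian $\det Df_n^{n-2N}(f_n^N(z))$ tends to
$$\det DS\cdot\frac{\det D\Phi^\iota(f^N(z))}{\det D\Phi^o\big(\Psi^o(S(\Phi^\iota(z))-Ne_1)\big)}.$$
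By the normalization, the quotient tends to 1 as $N=2^j\to\infty$. Lemma \ref{lem:jac} gives $\det DS=e^I\ne0$, so $S\in\gcal$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gate}]
We may assume that $O$ is relatively compact in $\bcal^\iota$. For a large fixed $j$, case (A) applies on $O$, so $\rcal_n\circ\Phi_n$ is bounded on $O$. Since $\Phi_n\to\Phi_0$ and $\Phi_0$ is injective, $\Phi_n(O)$ contains a fixed ball for large $n$. On this ball $\rcal_n$ is bounded. By Lemma \ref{lem:poly}, $Q_n$ is at most $n^{o(1)}$ there, and hence so are its coefficients, as $\pcal$ has finite dimension. Therefore $\rcal_n-S_n\to0$ locally uniformly on $\C^d$. Then $S_n$ is bounded on the ball, hence bounded in $\pcal$. Extract a convergent subsequence and apply Lemma \ref{lem:concl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dim2}(1)]
Here the elements of $\pcal$ are the maps $(\mu X+\mu',\lambda Y+\varphi(X))$ with $\deg\varphi\le\re\alpha$. Consider $Z_{n,l}=\Phi_n(f_n^l(z_n))$ for integers $0\le l\le\re\alpha$. These points converge to $T^l(\Phi_0(z))$, and the limits have distinct first coordinates. By (A), the points $\rcal_n(Z_{n,l})$ converge to consecutive points of an orbit of $\check T^{-1}$. These limits also have distinct first coordinates.

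The monomial $Ye_2$ has excess 0, so the coefficient $\lambda$ of $Q_n$ is at most $n^{o(1)}$. By Lemma \ref{lem:poly} and interpolation at the $Z_{n,l}$, so are the other coefficients. Hence $\rcal_n=S_n+O(n^{-\beta_0/2})$ on compact sets, and $\det D\rcal_n-\det DS_n\to0$.

Now consider the coefficients of $S_n$. Its values at $Z_{n,0}$ and $Z_{n,1}$ show that $\mu'$ converges and that $\mu$ has a non-zero limit. By (A) and Lemma \ref{lem:jac}, the Jacobian $\mu\lambda$ is bounded. So $\lambda$ is bounded, and by interpolation so is $\varphi$. Thus $S_n$ is bounded, and Lemma \ref{lem:concl} applies to its convergent subsequences. Each limit $S\in\gcal$ has Jacobian $e^I$ and sends $\Phi^\iota(z)$ to $\Phi^o(z')+N_0e_1$. This determines $S$, so the whole sequence converges.
\end{proof}

\section{Proof of Theorem \ref{th:scalar}}\label{sec:scalar}

Put $\mu_n=2i\eps_n$ and $n^*=\pi/\eps_n$, so that $\mu_nn^*=2\pi i$ and $n-n^*\to\sigma$. Condition $(H_2)$ holds, with $H=P+2\pi i\,\id$ and $\gamma(t)=-\pi(\cot\pi t+i)v$. We must find an open set as in Theorem \ref{th:gate}, and then identify the limit. To do so, we compare $f_n$ with a flow of period $n^*$.

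Fix a large integer $m$. There are vector fields $V_n=\mu_n\id+\sum_{l=2}^mV_{n,l}$, with $V_{n,l}$ a homogeneous polynomial of ordinary degree $l$, such that
$$f_n=\exp(V_n)+O(\|z\|^{m+1})\quad\text{uniformly in }n.$$
Indeed, the term of degree $l$ of $\exp(V_n)$ is $\frac{e^{l\mu_n}-e^{\mu_n}}{(l-1)\mu_n}V_{n,l}$ plus a continuous function of $\mu_n$ and the lower terms, and the coefficient tends to 1. This also shows that $V_n\to V=P+\cdots$, where $f=\exp(V)+O(\|z\|^{m+1})$.

Write $\ecal_t=\exp(tV_n)$, and set
$$\dcal_R(c)=\{\|Rz-iv\|<c\},\qquad r(t)=\frac1{R+\min(t,n-t)}.$$
Below, $R$ is large depending on $m$ and $\sigma$, and $n$ is large depending on $R$. The constants $c$, $K_1$ and $K$ depend only on $f$.

\subsection{A periodic flow}

\begin{lem}\label{lem:period}
There are $c,K_1>0$ such that, for $y\in\dcal_R(3c)$, the trajectory $\ecal_t(y)$ is defined along the path $[0,n]\cup[n,n^*]$ in complex time. It satisfies $\|\ecal_t(y)\|\le K_1r(t)$ on $[0,n]$, and $\ecal_{n^*}(y)=y$.
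\end{lem}

\begin{proof}
Put $z(t)=e^{\mu_nt}\zeta(s)$, where $s=(e^{\mu_nt}-1)/\mu_n$. The equation $z'=V_n(z)$ becomes
$$\frac{d\zeta}{ds}=\sum_{l=2}^m(1+\mu_ns)^{l-2}V_{n,l}(\zeta),\qquad\zeta(0)=y.$$
We solve it on the convex domain $\Omega=\{|s|<n,\ \im s>-R/2\}$. There $|1+\mu_ns|\le8$, and $\varsigma=s+iR$ satisfies $|\varsigma|\asymp R+|s|$. Writing $\zeta=(-v+\xi)/\varsigma$, we obtain, as long as $\|\xi\|\le1$,
$$\varsigma\frac{d\xi}{d\varsigma}=-A\xi+P(\xi)+E,\qquad\|\xi|_{s=0}\|<3c,$$
where $E=O(\|V_{n,2}-P\|+1/R)$. Fix $0<\beta_1<\min\omega_i$. If $\varsigma'$ lies on the segment from $iR$ to $\varsigma$, then $\|(\varsigma/\varsigma')^{-A}\|\le C|\varsigma'/\varsigma|^{\beta_1}$. Variation of constants along this segment gives
$$\|\xi\|\le C\big(c+\sup\|\xi\|^2+\sup\|E\|\big),$$
with $C$ depending only on $P$. For small $c$, the solution therefore extends along all these segments, with $\|\xi\|<1$. So $\zeta$ is holomorphic on $\Omega$.

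For $t\in[0,n]$, we have $s(t)=\frac n{2\pi i}(e^{2\pi it/n}-1)+O(1)$, and $s(t)=O(1)$ on $[n,n^*]$. The path $s(t)$ thus stays in $\Omega$, and $R+|s(t)|\asymp1/r(t)$ on $[0,n]$. Finally, $s(n^*)=0$ and $e^{\mu_nn^*}=1$.
\end{proof}

\begin{lem}\label{lem:shadow}
There is $K$ such that, if $m>K+1$, then $f_n^n$ is defined on $\dcal_R(c)$ and
$$f_n^n=\exp((n-n^*)V_n)+O(R^{-m})\quad\text{on }\dcal_R(c).$$
\end{lem}

\begin{proof}
Choose $K$ such that $\|DV_n\|\le Kr(t)$ on the ball of radius $(K_1+1)r(t)$. Let $y\in\dcal_R(2c)$ and $0\le k\le n$. Suppose $\|z-\ecal_k(y)\|\le\epsilon$, where $\epsilon':=\epsilon(Rr(k))^{-K}$ is small compared with $r(k)$. We claim that $z=\ecal_k(y')$ with $\|y'-y\|\le C\epsilon'$.

If $k\le n/2$, flow backward to time 0. The claim follows from Gronwall's inequality, since $\exp(K\int_0^kr)=(Rr(k))^{-K}$. If $k>n/2$, flow forward to time $n$, and then to time $n^*$. By Gronwall's inequality, we arrive at a point $y'$ within $C\epsilon'$ of $\ecal_{n^*}(y)=y$. By Lemma \ref{lem:period}, the trajectory starting at $y'$ also reaches $y'$ at time $n^*$. So the two trajectories coincide, and the claim holds.

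Now let $y_0\in\dcal_R(c)$. We have $f_n(\ecal_k(y))=\ecal_{k+1}(y)+O(r(k)^{m+1})$. By induction, the claim gives $f_n^k(y_0)=\ecal_k(y_k)$, with
$$\|y_{k+1}-y_k\|\le CR^{-K}r(k)^{m+1-K}.$$
These increments sum to $O(R^{-m})$, so $y_k$ stays in $\dcal_R(2c)$. Finally, $\ecal_n(y_n)=\exp((n-n^*)V_n)(y_n)$ by periodicity.
\end{proof}

\subsection{Identification of the limit}
The trajectories of $P$ starting at $\pm iv$ are $-v/(t\pm i)$. Choose $t_1$ such that both points $-v/(t_1\pm i)$ lie in $\chi_{t_1}(\Delta_{1/4})$, and from now on take $R=2^j/t_1$. Decrease $c$ if necessary. By Euler's method, for large $j$,
$$f^{2^j}\big(\overline{\dcal_R(3c)}\big)\subset\chi_{2^j}(\Delta_{1/2}),\qquad f^{-2^j}\big(\overline{\dcal_R(3c)}\big)\subset-\chi_{2^j}(\Delta_{1/2}).$$
So $\overline{\dcal_R(3c)}\subset\bcal^\iota\cap\bcal^o$. By \eqref{eq:Phi} and Cauchy's estimates, after increasing $K$, both $\Phi^o$ and $D\Phi^o$ are $O(R^K)$ on $\dcal_R(2c)$. Take $m>K+1$.

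Lemma \ref{lem:shadow} gives $f_n^n(\dcal_R(c))\subset\dcal_R(2c)$, so Theorem \ref{th:gate} applies. Let $S\in\gcal$ correspond to a convergent subsequence. For all large $j$,
$$S\circ\Phi^\iota=\Phi^o\circ\exp(\sigma V)+O(R^{K-m})\quad\text{on }\dcal_R(c).$$
For $z\in\dcal_R(c)$, consider $\psi(t)=\Phi^o(\exp(tV)(z))-\Phi^o(z)-te_1$. This function is holomorphic and $O(R^K)$ on a disc of radius comparable to $R$. At $t=0,1,\dots,m$ it is $O(R^{K-m})$, because $\exp(tV)(z)=f^t(z)+O(R^{-m-1})$ there. Lagrange interpolation at these points has remainder $O(R^{K-m-1})$ at $\sigma$. Hence $\psi(\sigma)=O(R^{K-m})$, and $S_0:=S-\sigma e_1\in\gcal$ satisfies
\begin{equation}\label{eq:match}
S_0\circ\Phi^\iota=\Phi^o+O(R^{K-m})\quad\text{on }\dcal_R(c),\text{ as }j\to\infty.
\end{equation}

At most one element of $\gcal$ satisfies \eqref{eq:match}. To see this, suppose $S_0'$ is another. On $\dcal_R(c)$ we have $\Phi^\iota=\Theta^{-1}\circ h_j^{-1}\circ\Xi_j$, where $\Xi_j=\phi_j\circ\chi_{2^j}^{-1}\circ f^{2^j}$. The maps $\zeta\mapsto\Xi_j(\zeta/R)$ converge to an injective map, so $\Xi_j(\dcal_R(c))$ contains a fixed ball. Hence the polynomial $(S_0-S_0')\circ\Theta^{-1}\circ h_j^{-1}\in\pcal$ has coefficients $O(R^{K-m})$. Compose it with $h_j\circ\Theta$, whose coefficients are bounded, and let $j\to\infty$. This gives $S_0=S_0'$.

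Thus $S_0$ depends neither on the subsequence, nor on $\sigma$, nor on $(f_n)$. Replacing $\Phi^o$ by $S_0^{-1}\circ\Phi^o$ proves Theorem \ref{th:scalar}. \qed

\section{Proof of Theorems \ref{th:dim2}(2) and \ref{th:coord}}\label{sec:two}

In this section $d=2$, $v=(1,0)$ and $\eta=\alpha+1$.

\subsection{Affine perturbations}

\begin{proof}[Proof of Theorem \ref{th:dim2}(2)]
Write $\lambda=e^{\pi q}$ with $|\im q|\le1$. Put $L(x,y)=(0,\pi qy)$ and, for small $c\in\C^2$,
$$f_{n,c}=f+\frac Ln+\frac{\pi^2v+c}{n^2},\qquad H_c=P+L+\pi^2v+c.$$
The field $H_0$ has the gate $x(t)v$, where $x(t)=-\pi\cot\pi t$, and $I=\pi q$. Choose $z\in\bcal^\iota$ and a large $N$, and put $z'=\Psi^o(S(\Phi^\iota(z))-Ne_1)$. By part (1), it suffices to find $c_n\to0$ with $f_{n,c_n}^{n-N}(z)=z'$.

Lemma \ref{lem:sep} applies along every convergent sequence of parameters. With $k=\lfloor n/2\rfloor$, it shows that
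$$n\big(f_{n,c}^k(z)-f_{n,c}^{-(n-N-k)}(z')\big)\to E(c):=\gamma_{H_c}(1/2)+\gamma_{\check H_c}(1/2),$$
uniformly for small $c$. We have $E(0)=0$. By Hurwitz's theorem, it is enough to show that $DE(0)$ is injective.

Suppose $DE(0)c=0$. The derivatives in the direction $c$ of $\gamma_{H_c}(t)$ and $-\gamma_{\check H_c}(1-t)$ then glue to a solution on $(0,1)$ of
$$\xi'=(x(t)DP_v+L)\xi+c.$$
By Lemma \ref{lem:sep} and Cauchy's estimates, $\sin(\pi t)\xi(t)$ is bounded. The second component satisfies
$$\big(e^{-\pi qt}\sin^\eta(\pi t)\,\xi_2\big)'=c_2e^{-\pi qt}\sin^\eta(\pi t).$$
Integrate over $(0,1)$. The boundary terms vanish, since $\re\eta>1$. By a classical beta integral,
$$\int_0^1e^{-\pi qt}\sin^\eta(\pi t)\,dt=\frac{e^{-\pi q/2}\,\Gamma(\eta+1)}{2^\eta\,\Gamma\big(1+\frac{\eta+iq}2\big)\Gamma\big(1+\frac{\eta-iq}2\big)},$$
which is non-zero because $\re(\eta\pm iq)>0$. So $c_2=0$ and $\xi_2=0$. Then $(\sin^2(\pi t)\xi_1)'=c_1\sin^2(\pi t)$, which gives $c_1=0$.
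\end{proof}

\subsection{Approximate Fatou coordinates}
We now take $g_\eps$ as in Theorem \ref{th:coord}, and use the approximate Fatou coordinates of \cite{ALR}. The difference is that we keep the errors in a summable form. Let $W(x)$ be a primitive of $(1+(1-a)x)/(x^2+\eps^2)$. Let $\varrho^2=x^2+\eps^2$, with $\arg\varrho$ bounded, and put $t=y\varrho^{-\eta}$.

Suppose that $x,y,\eps=O(r)$ and $|\varrho|\asymp r$, with $r$ small. The increment of $x$ under $g_\eps$ is
$$\varrho^2\big(1+ax+p\eps+O(r^2+r^{\nu-2}|y|)\big).$$
We have $W''=-2x\varrho^{-4}+O(r^{-2})$ and $W'''=O(r^{-4})$. Marking values at the image point with a tilde, Taylor's formula gives
\begin{equation}\label{eq:step}
\begin{aligned}
\widetilde W-W&=1+p\eps+O(r^2+r^{\nu-2}|y|),\\
\log(\widetilde\varrho/\varrho)&=x+O(r^2+|y|),\\
\widetilde t&=t\big(1+q\eps+O(r^2+|y|)\big)+O(r^{m+2-\re\eta}).
\end{aligned}
\end{equation}

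\begin{lem}\label{lem:ident}
If $\re\eta>3-\nu$, the limits in Theorem \ref{th:coord}(1) exist locally uniformly and are tame Fatou coordinates.
\end{lem}

\begin{proof}
Take $\eps=0$, $\varrho=-x$ and $W=-1/x+(1-a)\log(-x)$. Let $k=2^j$ be large and $c$ small. For $z_k\in\chi_k(\Delta_c)$, put $z_l=g_0^{l-k}(z_k)$. By \eqref{eq:orbit}, we have $|lx_l+1|\le1/2$, and $\sum_l|y_l|$ is small.

Apply \eqref{eq:step} with $r=1/l$, noting that $m+1>\re\eta$. We find that $t_l$ converges, and that $t_l=\kappa_lt_k+O(1)$ with $|\kappa_l|\asymp1$. Hence $t_l=O(k^{\re\alpha})$ and $y_l=O(k^{\re\alpha}l^{-\re\eta})$. It follows that $\sum_ll^{2-\nu}|y_l|=O(k)$. So $W(x_l)-l$ converges, and its limit is $O(k)$.

The limit map thus has tame growth and solves $\Phi\circ g_0=\Phi+e_1$. By \eqref{eq:unique}, it is a tame coordinate followed by a map $(X+S_1(Y),\lambda Y+\tau)$ in $\pcal$. Its second component is unbounded, because $|t_k|$ can be of order $k^{\re\alpha}$. So $\lambda\neq0$. The outgoing case follows, as $\check g_0$ has the same form as $g_0$, with $a$ replaced by $2-a$.
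\end{proof}

\begin{proof}[Proof of Theorem \ref{th:coord}(1)]
Write $\eps=\eps_n$. Condition $(H_2)$ holds, with gate $-\pi\cot(\pi t)v$. We parametrize
$$x=-\eps\cot(\eps u),\qquad\varrho=\eps/\sin(\eps u),\qquad W=u+(1-a)\log\varrho.$$
As $\eps\to0$ with $x$ fixed, $(W,t)$ tends to $(-1/x+(1-a)\log(-x),y/(-x)^\eta)$ if $\re x<0$. If $\re x>0$, then $(W-\pi/\eps,t)$ tends to $(-1/x+(1-a)\log x,y/x^\eta)$.

Let $z$ range over a closed ball in $\bcal^\iota$. Put $(X,Y)=\Phi^\iota(z)$ and $B=1+e^{\pi|q|}\max|Y|$. From now on, $(x_k,y_k)=g_\eps^k(z)$ and $r_k=1/\min(k,n-k)$. We write $o_*(1)$ for a quantity tending to 0, uniformly in $z$ and $k$, as $n\to\infty$ and then $N\to\infty$. We claim that, for large $N$, large $n$ and $N\le k\le n-N$,
\begin{gather}
|u_k-k|\le1/(10r_k),\qquad|t_k|\le B,\label{eq:ind1}\\
W_k=X+k(1+p\eps)+o_*(1),\qquad t_k=e^{q\eps k}Y+o_*(1).\label{eq:ind2}
\end{gather}

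For $k=N$, this follows from Lemma \ref{lem:ident}. Suppose that \eqref{eq:ind1} holds up to $k$. Then $x_l=O(r_l)$, $|\varrho_l|\asymp r_l$ and $y_l=O(r_l^{\re\eta})$ for $N\le l\le k$. So all the errors in \eqref{eq:step} are $O(r_l^{1+\beta_2})$, where
$$\beta_2=\min(1,\ \re\eta+\nu-3,\ m+1-\re\eta)>0.$$
Their sum is $O(N^{-\beta_2})$, which gives \eqref{eq:ind2} at step $k+1$. Here $u_{k+1}=u_k+O(1)$ is defined by continuation. Since $W=u+(1-a)\log\varrho$, we obtain
\begin{equation}\label{eq:u}
u_{k+1}-(k+1)=O(\log(1/r_k)).
\end{equation}
For large $N$, this and \eqref{eq:ind2} imply \eqref{eq:ind1} at step $k+1$. The claim follows.

At the last step we get $N(x_{n-N},y_{n-N})=v+o_*(1)$ and
$$\big(W_{n-N}-\pi/\eps+N,\ t_{n-N}\big)=(X+\sigma+\pi p,\ e^{\pi q}Y)+o_*(1).$$
By the first relation, for a large fixed $N=2^j$, the points $g_\eps^{n-N}(z)$ lie in $-\chi_N(\Delta_{1/4})\Subset\bcal^o$. So Theorem \ref{th:gate} applies. Let $S$ correspond to a convergent subsequence. Letting $n\to\infty$ and then $N\to\infty$ in the second relation, the formula for $\Phi^o$ gives $S(X,Y)=(X+\sigma+\pi p,e^{\pi q}Y)$. This holds on an open set, so it determines $S$.
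\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{th:coord}(2)]
The line $y=0$ is invariant. For the orbit of $(x_0,0)$ we have $y_k=t_k=0$, so the preceding induction applies whatever $\eta$ is, and \eqref{eq:u} holds. Along this orbit the differential of $g_\eps$ is $\left(\begin{smallmatrix}1+2x_k&b\eps\\0&1+\eta x_k\end{smallmatrix}\right)$. Therefore
$$\frac{\partial x_{n-N}}{\partial y_0}=b\eps\sum_{k<n-N}\ \prod_{l<k}(1+\eta x_l)\prod_{k<l<n-N}(1+2x_l).$$
By \eqref{eq:step}, $1+\eta x_l=(\varrho_{l+1}/\varrho_l)^\eta(1+O(r_l^2))$, and similarly with 2 in place of $\eta$. The sum of the $r_l^2$ for $l$ between $k$ and $n/2$ is $O(r_k)$. So for $k\ge N$ the $k$-th term equals $C_n\varrho_k^{\eta-2}(1+O(r_k))$, with $|C_n|\asymp1$. The terms with $k<N$ are bounded.

Since $\re\eta\le2$, the function $\sin^{2-\eta}$ is bounded on $(0,\pi)$. By \eqref{eq:u}, the Riemann sums converge, and
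$$\frac{\partial x_{n-N}}{\partial y_0}=bC_n\eps^{\eta-2}\Big(\int_0^\pi\sin^{2-\eta}s\,ds+o(1)\Big).$$
The integral equals $\sqrt\pi\,\Gamma(\frac{3-\eta}2)/\Gamma(2-\frac\eta2)$, which is not zero.
\end{proof}

\section{Proof of Corollary \ref{cor}}\label{sec:cor}

We follow the classical argument \cite{La,Do}, as do \cite{Bi,ALR}, and use the following facts. The set $J_\ell$ is totally invariant, depends lower semicontinuously on the map, and is contained in $J_1$, the complement of the Fatou set \cite{DS}. Fatou components are Kobayashi hyperbolic \cite{Ue}.

Take the Fatou coordinates of Theorem \ref{th:scalar}. Suppose that $z\in\bcal^\iota$ and $\sigma\in\C$ satisfy
\begin{equation}\label{eq:hit}
\Psi^o(\Phi^\iota(z)+\sigma e_1)\in J_\ell(f),
\end{equation}
and put $\eps_n=\pi/(n-\sigma)$. For large $N$, the maps $f_{\eps_n}^{n-N}$ converge near $z$ to an injective map. By total invariance, this limit sends $z$ to a point $z'\in J_\ell(f)$. By lower semicontinuity, there are $z_n'\in J_\ell(f_{\eps_n})$ tending to $z'$. Hurwitz's theorem gives $z_n\to z$ with $f_{\eps_n}^{n-N}(z_n)=z_n'$, so $z_n\in J_\ell(f_{\eps_n})$. Thus $z\in\liminf J_\ell(f_{\eps_n})$, whereas $z$ lies in the Fatou set of $f$.

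It remains to arrange \eqref{eq:hit}. If $\Psi^o(Z)\in J_\ell(f)$, Proposition \ref{prop:fatou} gives $z\in\bcal^\iota$ with $\Phi^\iota(z)\in Z+\Z e_1$, and \eqref{eq:hit} holds for a suitable $\sigma$. For $\ell=1$ and any $z\in\bcal^\iota$, the entire curve $\sigma\mapsto\Psi^o(\Phi^\iota(z)+\sigma e_1)$ is non-constant. It cannot lie in a Fatou component, so it meets $J_1(f)$. \qed

\end{document}
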